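\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,fullpage}

\newtheorem*{thmA}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\cS{\mathcal S}
\newcommand\bbS{\mathbb S}
\newcommand\bbR{\mathbb R}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\newcommand\pa{\partial}
\newcommand\br[1]{\langle #1\rangle}
\newcommand\bT{{}^{\mathrm b}T}
\newcommand\id{\mathrm{id}}

\title{A short proof that many body compactification is functorial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kottke showed that admissible linear maps extend to b-maps between many body
compactifications, that admissible quotients extend to b-fibrations, and that
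the latter restrict to product maps on boundary hypersurfaces. We give a short
proof by induction on dimension. It rests on polar coordinates around a single
subspace and one formula for a linear map in these coordinates; no blow-ups are
commuted. We also show that both admissibility conditions are necessary.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Asymptotic questions on a vector space can often be turned into questions of
smoothness on a compact manifold with corners. For this to work, the linear maps
occurring in the problem should extend to the compactification. The radial
compactification $\ol X$ of a vector space $X$ is too coarse, since a nonzero
linear map has no limit at the points at infinity of its kernel. In many body
scattering, Vasy \cite{Vasy} resolved this by blowing up the sphere at infinity
of each subspace in a finite family $\cS_X$ closed under intersection. The result
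is the \emph{many body compactification} $\wh X$.

Call a linear map $f:X\to Y$ \emph{admissible} if $f^{-1}(\cS_Y)\subset\cS_X$,
and an \emph{admissible quotient} if in addition $f(\cS_X)=\cS_Y$. The purpose of
this paper is to give a direct proof of the main theorem of Kottke \cite{Kottke}.
The terms in it are defined in \S\ref{S:general} and \S\ref{S:bkg}.

\begin{thmA}[Kottke; Theorems~\ref{T:functor}, \ref{T:faces} and
\ref{T:restriction} below]
\mbox{}
\begin{enumerate}[{\normalfont (i)}]
\item An admissible map $f:X\to Y$ has a unique extension to a b-map
$\wh f:\wh X\to\wh Y$, and this makes $X\mapsto\wh X$ a functor. The extension of
an admissible quotient is a b-fibration.
\item The space $\wh X$ has one boundary hypersurface $N_V$ for each nonzero
$V\in\cS_X$, and $N_V\cong B_V\times\wh{X/V}$. Here $B_V$ is the iterated blow-up
of $\pa\ol V$ along the spheres $\pa\ol U$ with $U\in\cS_X$, $U\subsetneq V$.
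\item For an admissible quotient $f$, the restriction of $\wh f$ to $N_V$ is the
product of the map $B_V\to B_{f(V)}$ induced by $V\to f(V)$ and the extension
$\wh{X/V}\to\wh{Y/f(V)}$ of $X/V\to Y/f(V)$.
\end{enumerate}
\end{thmA}

The proof in \cite{Kottke} first establishes a general theorem on reordering the
blow-ups of cleanly intersecting submanifolds. It then treats quotients by adding
one subspace at a time, in three cases, and finally factors an arbitrary
admissible map into a blow-down, a quotient and an inclusion. Ammann, Mougel and
Nistor \cite{AMN1} later showed that $\wh X$ is homeomorphic to the closure of $X$
in $\prod_V\ol{X/V}$. This makes the continuity of $\wh f$ evident, but it too is
derived from a general theory of iterated blow-ups, and a homeomorphism does not
give the b-fibration property. The papers \cite{FKS,KR}, which use these spaces,
refer to \cite{Kottke} for the boundary faces and for functoriality.

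Our argument is local on $\ol X$. Near a point at infinity, the smallest
$V\in\cS_X$ containing that point is blown up first, whatever order was chosen.
Over a neighborhood of the point, $\wh X$ is therefore an open subset of
\[
  [0,\infty)\times\pa\ol V\times\wh{X/V}.
\]
In these coordinates every admissible map is given by an explicit formula,
\eqref{E:key}, involving only the induced map on $X/V$ and the function
\[
  h(x)=\sqrt{\frac{1+|fx|^2}{1+|x|^2}}
\]
attached to that induced map. So we prove by induction on dimension that $f$ and
$h$ both extend smoothly. The smoothness of $h$ alone then forces $\wh f$ to be a
b-normal b-map, and the formula shows that its b-differential is triangular.
Kottke's reordering theorem for general manifolds with corners, a separate result
of \cite{Kottke}, is neither used nor reproved here.

\medskip
The coordinates themselves are not new. Polar coordinates around a collision
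plane, and the product form of the resulting front face, appear in the work of
Vasy \cite{Vasy,VasySurvey}. Describing a space recursively by such local products
is the idea behind the quasi-asymptotically conic spaces of Degeratu and Mazzeo
\cite{DM}. Iterating our charts gives analogues of the nested set charts of
De~Concini and Procesi \cite{DP} and Gaiffi \cite{Gaiffi}. The value of lifts that
commute with restriction to open sets is stressed in \cite{AMN2}. Our contribution
is to carry $h$ through the induction, which yields (i) for all admissible maps at
once.

\medskip
In \S\ref{S:general} we collect the linear algebra, and in \S\ref{S:bkg} we
construct the charts and show that $\wh X$ is well defined. Part (i) is proved in
\S\ref{S:functor}, and parts (ii) and (iii) in \S\ref{S:boundary}. As an
application, we show in \S\ref{S:appl} that no other linear map extends, even
continuously.

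\section{Linear systems and their compactification}\label{S:general}

All vector spaces are real and finite dimensional.

\begin{defn}
A \emph{linear system} on $X$ is a finite family $\cS_X$ of subspaces which is
closed under intersection and includes $0$ and $X$. For $V\in\cS_X$, we give $V$
and $X/V$ the systems
\[
  \cS_V=\{U\in\cS_X:U\subset V\},\qquad
  \cS_{X/V}=\{U/V:U\in\cS_X,\ U\supset V\}.
\]
A vector is \emph{generic in $V$} if $V$ is the smallest element of $\cS_X$
containing it.
\end{defn}

These are the systems with which the theorem is to be read; see
\cite[\S2.1]{FKS}. Each vector is generic in exactly one $V$, and the vectors
generic in $V$ form an open dense subset of $V$.

Admissible maps and admissible quotients were defined in \S\ref{S:intro}. If $f$
is surjective then $W=f(f^{-1}(W))$ for all $W\subset Y$. Hence an admissible map
is an admissible quotient exactly when it is surjective and
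$f(\cS_X)\subset\cS_Y$.

\begin{lem}\label{L:linear}
Let $f:X\to Y$ be admissible, let $V\in\cS_X$, and let $W=f_\sharp V$ be the
smallest element of $\cS_Y$ containing $f(V)$.
\begin{enumerate}[{\normalfont (i)}]
\item If $\omega$ is generic in $V$, then $f\omega$ is generic in $W$.
\item The induced maps $f_V:V\to W$ and $f^V:X/V\to Y/W$ are admissible.
\item If $f$ is an admissible quotient, then $W=f(V)$, and $f_V$ and $f^V$ are
admissible quotients.
\end{enumerate}
\end{lem}

\begin{proof}
If $f\omega\in W'\in\cS_Y$, then $f^{-1}(W')\in\cS_X$ contains $\omega$ and hence
$V$. Thus $W'\supset W$, which proves (i). For (ii), the preimage of
$W'\subset W$ under $f_V$ is $f^{-1}(W')\cap V$, and for $W'\supset W$ the
preimage of $W'/W$ under $f^V$ is $f^{-1}(W')/V$. In (iii) we have
$f(V)\in\cS_Y$, so $W=f(V)$. Both induced maps are then surjective and send
elements of one system to elements of the other.
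\end{proof}

The \emph{radial compactification} $\ol X$ is the space of rays from the origin in
$X\times[0,\infty)$, with $x\in X$ identified with the ray through $(x,1)$. Choose
an inner product and put $\br x=(1+|x|^2)^{1/2}$. Then $\ol X$ is the unit half
sphere, and $x$ is the point $(x,1)/\br x$. In particular $x/\br x$ and $1/\br x$
are smooth on $\ol X$. We write $\bbS_V=\pa\ol V$, identify it with the unit
sphere of $V$, and let $\bbS_V^\circ\subset\bbS_V$ be the set of generic unit
vectors. The sets $\bbS_V^\circ$ with $V\ne0$ partition $\pa\ol X$. We also
identify $X/V$ with $V^\perp$.

\begin{defn}
A \emph{size order} is a total order on $\cS_X$ refining inclusion. The
\emph{many body compactification} $\wh X$ is obtained from $\ol X$ by blowing up
the (lifted) spheres $\bbS_V$, $0\neq V\in\cS_X$, in a size order. We write
$\beta:\wh X\to\ol X$ for the blow-down, and $N_V\subset\wh X$ for the lift of the
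front face created by $\bbS_V$.
\end{defn}

That this makes sense is part of Proposition~\ref{P:chart}.

\section{On blow-up near a subspace}\label{S:bkg}

We use only the basic definitions for manifolds with corners, as in
\cite{Melrose}. Boundary hypersurfaces are embedded, so each hypersurface $H$ has
a defining function $\rho_H$. A \emph{total boundary defining function} is a
positive smooth multiple of $\prod_H\rho_H$. As in \cite{Kottke}, we call $N_V$ a
hypersurface although it may be a disjoint union of several connected ones.

A \emph{p-submanifold} $P\subset M$ is locally given by the vanishing of some of
the coordinates in a chart $[0,\infty)^k\times\bbR^l$. For closed $P$, the
\emph{blow-up} $[M;P]$ is obtained by introducing polar coordinates in these
variables. The \emph{lift} of a closed set $Q\not\subset P$ is the closure of
$Q\setminus P$ in $[M;P]$. This is the only kind of lift we need: in a size order
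the dense subset $\bbS_V^\circ$ of $\bbS_V$ misses all the earlier spheres. The
following facts are immediate in polar coordinates.
\begin{enumerate}[{\normalfont (B1)}]
\item Blowing up $P$, and passing from $Q$ to the closure of $Q\setminus P$,
commute with restriction to open subsets of $M$ and with products by a fixed
manifold with corners.
\item Blowing up a boundary hypersurface $H$ changes nothing. If $P\subset H$ has
positive codimension in $H$, then the lift of $H$ to $[M;P]$ is $[H;P]$.
\end{enumerate}

Fix $0\ne V\in\cS_X$. For $x=v+y$ with $0\ne v\in V$ and $y\in V^\perp$, define
the \emph{$V$-coordinates} $(\rho,\omega,y)$ of $x$ by
\begin{equation}\label{E:coords}
  \rho=\frac{\br y}{|v|},\qquad\omega=\frac v{|v|},\qquad\text{so that}\qquad
  x=\frac{\br y}\rho\,\omega+y,\qquad
  \frac1{\br x}=\frac{\rho}{\sqrt{1+\rho^2}}\cdot\frac1{\br y}.
\end{equation}
They will be used over the open set
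\[
  O_V=\ol X\setminus\Bigl(\ol{V^\perp}\cup\bigcup_{U\in\cS_X,\ U\not\supset V}\bbS_U\Bigr).
\]
Since $\cS_X$ is closed under intersection, $O_V\cap\bbS_V=\bbS_V^\circ$. Thus $X$
and the sets $O_V$ cover $\ol X$.

\begin{prop}\label{P:chart}
\mbox{}
\begin{enumerate}[{\normalfont (i)}]
\item In any size order, each successive center is a closed p-submanifold. The
identity of $X$ extends to a diffeomorphism between the spaces obtained from any
two size orders.
\item The $V$-coordinates extend to a diffeomorphism from $\beta^{-1}(O_V)$ onto
an open subset of
\[
  [0,\infty)\times\bbS_V\times\wh{X/V},
\]
taking $\beta^{-1}(\bbS_V^\circ)$ onto $\{0\}\times\bbS_V^\circ\times\wh{X/V}$. In
this chart $N_V=\{\rho=0\}$, $N_U=\{y\in N_{U/V}\}$ for $U\supsetneq V$, and all
other $N_U$ are absent.
\item The boundary of $\wh X$ is the union of the hypersurfaces $N_V$, and
$1/\br x$ is a total boundary defining function.
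\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\dim X$; for $X=0$ there is nothing to prove. Fix $V\neq0$.
Scaling each ray so that its $V$-component has length one gives a diffeomorphism
\[
  \ol X\setminus\ol{V^\perp}\cong\bbS_V\times\bigl(V^\perp\times[0,\infty)\bigr),
  \qquad v+y\mapsto\Bigl(\frac v{|v|},\ \frac{(y,1)}{|v|}\Bigr).
\]
Here $\bbS_V$ is the set where the second factor is zero, and for $U\supsetneq V$
the sphere $\bbS_U$ is the set where it lies in $(U\cap V^\perp)\times\{0\}$.
Blowing up $\bbS_V$ means passing to polar coordinates in the half space
$V^\perp\times[0,\infty)$, whose unit half sphere is $\ol{X/V}$. Since
\[
  \frac{(y,1)}{|v|}=\rho\cdot\frac{(y,1)}{\br y},
\]
the result is $[0,\infty)\times\bbS_V\times\ol{X/V}$ with coordinates
\eqref{E:coords}, and $\bbS_U$ lifts to $[0,\infty)\times\bbS_V\times\bbS_{U/V}$.
By (B1) and induction, these lifts can be blown up in any size order, and the
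result is always $[0,\infty)\times\bbS_V\times\wh{X/V}$.

Now $O_V$ meets only the spheres $\bbS_U$ with $U\supset V$, and among these
$\bbS_V$ comes first in every size order. By (B1), the construction of $\wh X$
therefore agrees over $O_V$, step by step, with the one just described. This gives
(ii). It also gives (i), since being a p-submanifold is a local condition, and
since local extensions of the identity agree on overlaps by density of $X$. Part
(iii) follows in each chart from (ii), the last identity in \eqref{E:coords}, and
induction.
\end{proof}

If $\omega$ is generic in $V\ne0$ and $z\in X$, the $V$-coordinates show that the
limit
\begin{equation}\label{E:ray}
  L(\omega,z):=\lim_{t\to+\infty}(t\omega+z)=\bigl(0,\ \omega/|\omega|,\ z+V\bigr)
\end{equation}
exists in $\wh X$. These points make up the interior of $N_V$. Indeed, any other
point of $N_V$ lies also in some $N_U$ with $U\supsetneq V$, or lies over some
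$\bbS_U^\circ$ with $U\subsetneq V$ and hence in $N_U$. We also set $L(0,z)=z$.

\section{The compactification as a functor}\label{S:functor}

A smooth map $F:M\to M'$ is an (interior) \emph{b-map} if for each hypersurface
$H'$ of $M'$
\[
  F^*\rho_{H'}=a_{H'}\prod_H\rho_H^{e(H',H)},
\]
with $a_{H'}$ smooth and positive and integers $e(H',H)\ge0$. It is
\emph{b-normal} if for each $H$ at most one $e(H',H)$ is nonzero. The bundle
$\bT M$ is locally spanned by $r_i\pa_{r_i}$ and $\pa_{s_j}$, in coordinates
$(r,s)\in[0,\infty)^k\times\bbR^l$. The differential of a b-map extends from the
interior to a \emph{b-differential} $\bT M\to\bT M'$. A \emph{b-fibration} is a
b-normal b-map whose b-differential is surjective at every point.

The next elementary lemma spares us all bookkeeping of exponents.

\begin{lem}\label{L:divide}
Let $\phi_1,\dots,\phi_m\ge0$ be smooth functions on a compact manifold with
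corners, whose product is a total boundary defining function. Then each connected
hypersurface $H$ can be assigned an index $j(H)$ so that
$\phi_j=a_j\prod_{j(H)=j}\rho_H$ with $a_j$ smooth and positive.
\end{lem}

\begin{proof}
At an interior point of $H$ the product vanishes and its differential does not, so
exactly one factor vanishes. The interior of $H$ is connected, so it is the same
factor $\phi_{j(H)}$ throughout, and this factor vanishes on all of $H$. By
Taylor's theorem $a_j=\phi_j/\prod_{j(H)=j}\rho_H$ is smooth. The $a_j$ are
nonnegative and their product is positive.
\end{proof}

\begin{thm}\label{T:functor}
An admissible map $f:X\to Y$ extends uniquely to a b-map $\wh f:\wh X\to\wh Y$,
and the extension respects composition and identities. The map $\wh f$ is
b-normal, and it is a b-fibration if and only if $f$ is an admissible quotient.
\end{thm}

\begin{proof}
Since $X$ is dense in $\wh X$, extensions are unique, local extensions patch
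together, and composition and identities are respected.

\smallskip
\emph{Smoothness.} We show by induction on $\dim X$ that $f$ and the function
\[
  h_f(x)=\br{fx}/\br x
\]
both extend smoothly to $\wh X$. This is clear if $X=0$. Otherwise let $p$ be a
boundary point. It lies over some $\bbS_V^\circ$, so $p=(0,\omega_0,y_0)$ in
$V$-coordinates, with $\omega_0$ generic. Put $W=f_\sharp V$ and
$g=f^V:V^\perp\to W^\perp$. By Lemma~\ref{L:linear} and induction, $\wh g$ and
$h_g$ are smooth on $\wh{X/V}$.

If $W=0$, then $f(x)=g(y)$ and $h_f=\rho\,h_g(y)/\sqrt{1+\rho^2}$, and both are
smooth near $p$.

If $W\ne0$, write $fy=Ay+gy$ for $y\in V^\perp$, where $A:V^\perp\to W$ is linear.
By \eqref{E:coords},
\[
  f(x)=\frac{\br y}\rho\,\xi+gy,\qquad\text{where}\quad
  \xi=f\omega+\rho\,A\frac y{\br y}\in W.
\]
The function $\xi$ is smooth near $p$, and $\xi(p)=f\omega_0$ is generic in $W$ by
Lemma~\ref{L:linear}. In particular $\xi\neq0$ near $p$. The $W$-coordinates of
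$f(x)$, and the function $h_f$, are therefore
\begin{equation}\label{E:key}
  (\rho',\omega',y')=\Bigl(\frac{\rho\,h_g(y)}{|\xi|},\ \frac\xi{|\xi|},\ \wh g(y)\Bigr),
  \qquad
  h_f=\Bigl(\frac{|\xi|^2+\rho^2h_g(y)^2}{1+\rho^2}\Bigr)^{1/2}.
\end{equation}
These expressions are smooth near $p$. The first sends $p$ into
$\{0\}\times\bbS_W^\circ\times\wh{Y/W}$, so it sends a neighborhood of $p$ into
the $W$-chart of $\wh Y$. This completes the induction.

\smallskip
\emph{The b-map property.} By definition of $h_f$,
\[
  \frac1{\br x}=h_f\cdot\frac1{\br{fx}}.
\]
By Proposition~\ref{P:chart}(iii), applied to $X$ and to $Y$, this says that
$h_f\prod_{H'}\wh f^{\,*}\rho_{H'}$ is a total boundary defining function of
$\wh X$, where $H'$ runs over the hypersurfaces of $\wh Y$. By
Lemma~\ref{L:divide}, $\wh f$ is a b-normal b-map with all exponents $0$ or $1$.
The lemma also shows that $h_f$ is a positive multiple of a product of boundary
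defining functions, so $dh_f/h_f$ is a smooth section of $\bT^*\wh X$.

\smallskip
\emph{The b-differential.} At interior points the b-differential is $f$ itself.
Let $p$ be as above. If $W=0$, then $\wh f$ is a projection followed by $\wh g$,
so its b-differential is onto if that of $\wh g$ is. If $W\ne0$, split
\[
  \bT_p\wh X=\bbR\,\rho\pa_\rho\oplus T_{\omega_0}\bbS_V\oplus\bT_{y_0}\wh{X/V},
\]
and split $\bT_{\wh f(p)}\wh Y$ in the same way. For smooth $\phi$, the b-covector
$d(\rho\phi)=\rho\,(\phi\,d\rho/\rho+d\phi)$ vanishes at $\rho=0$. So
$d\xi=d(f\omega)$ at $p$, and \eqref{E:key} gives
\[
  \frac{d\rho'}{\rho'}=\frac{d\rho}\rho-\frac{d|f\omega|}{|f\omega|}+\frac{dh_g}{h_g},
  \qquad d\omega'=d\Bigl(\frac{f\omega}{|f\omega|}\Bigr).
\]
The b-differential at $p$ is thus
\[
  \begin{pmatrix}1&*&*\\0&D&0\\0&0&{}^{\mathrm b}d\wh g\end{pmatrix},
\]
where $D$ is $1/|f\omega_0|$ times the map $V/\bbR\omega_0\to W/\bbR f\omega_0$
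induced by $f$. It is onto if and only if $f(V)=W$ and ${}^{\mathrm b}d\wh g$ is
onto at $y_0$.

If $f$ is an admissible quotient, then $f$ is surjective, $f(V)=W$, and $g$ is an
admissible quotient, by Lemma~\ref{L:linear}. Hence $\wh f$ is a b-fibration, by
induction on $\dim X$. Conversely, if $\wh f$ is a b-fibration, then $f$ is
surjective and $f(V)=f_\sharp V\in\cS_Y$ for every $V$ (trivially so when
$f_\sharp V=0$). Hence $f$ is an admissible quotient.
\end{proof}

\begin{rmk}
If $\cS'\subset\cS_X$ is a smaller linear system, the identity map
$(X,\cS_X)\to(X,\cS')$ is admissible, so it extends to a b-map. In \cite{Kottke}
this fact comes from the reordering theorem and is an ingredient of the proof.
Here it is a special case.
\end{rmk}

\section{Boundary faces}\label{S:boundary}

For $V\ne0$, let $B_V$ be the blow-up of $\bbS_V$ along the spheres $\bbS_U$,
$U\subsetneq V$, in a size order. Applying (B2) at each step in the construction
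of $\wh V$ identifies $B_V$ with the lift of $\pa\ol V$, that is, with the
hypersurface of $\wh V$ labeled by $V$ itself. Its interior is $\bbS_V^\circ$, and
$\omega\in\bbS_V^\circ$ is the limit of $t\omega$ in $\wh V$. We let $B_0$ be a
point, $N_0=\wh X$, and $L_0$ the identity of $\wh X$.

\begin{thm}\label{T:faces}
For $V\ne0$, the map $L:\bbS_V^\circ\times X/V\to N_V$ of \eqref{E:ray} extends to
a diffeomorphism
\[
  L_V:B_V\times\wh{X/V}\to N_V,
\]
which takes $B_V\times N_{W/V}$ onto $N_V\cap N_W$ for each $W\supsetneq V$. A
family of hypersurfaces $N_V$ has a common point if and only if its labels form a
chain $V_1\subsetneq\dots\subsetneq V_k$, and then
\[
  N_{V_1}\cap\dots\cap N_{V_k}\cong
  B_{V_1}\times B_{V_2/V_1}\times\dots\times B_{V_k/V_{k-1}}\times\wh{X/V_k}.
\]
\end{thm}

\begin{proof}
We use induction on $\dim X$. The domain and target of $L_V$ both blow down to
$\bbS_V$, and $L$ commutes with these maps. The sets $O_U$ with $0\ne U\subset V$
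cover $\bbS_V$. It suffices to prove the first sentence over each of them, since
the local extensions then agree on overlaps by density. For $U=V$ it is
Proposition~\ref{P:chart}(ii).

Let $0\ne U\subsetneq V$. We use $U$-coordinates on both $\wh X$ and $\wh V$; the
set $O_U$ for the space $V$ is $O_U\cap\ol V$. Over $O_U$, they identify
\[
  N_V\ \text{ with }\ [0,\infty)\times\bbS_U\times N_{V/U},\qquad
  B_V\ \text{ with }\ [0,\infty)\times\bbS_U\times B_{V/U}.
\]
Write $\omega\in\bbS_V^\circ\cap O_U$ as $u+w$, with $u\in U$ and
$w\in V\cap U^\perp$. Then $u\ne0$, and $w$ is generic in $V/U$. For
$z\in V^\perp$, the $U$-coordinates of $t\omega+z$ are
\[
  \Bigl(\frac{\br{tw+z}}{t|u|},\ \frac u{|u|},\ tw+z\Bigr)\longrightarrow
  \Bigl(\frac{|w|}{|u|},\ \frac u{|u|},\ L(w,z)\Bigr)\qquad(t\to+\infty).
\]
The same computation in $\wh V$, with $z=0$, shows that $\omega\in B_V$ has
coordinates $(|w|/|u|,\,u/|u|,\,w/|w|)$. So in these charts $L$ is the restriction
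of $\id\times\id\times L_{V/U}$. By induction this map is a diffeomorphism, and it
matches $N_{W/V}$ with $N_{V/U}\cap N_{W/U}$. By density it commutes with the
blow-downs to $\bbS_V$, so it restricts to a diffeomorphism of the parts over
$O_U$. This proves the first sentence.

Suppose $N_V$ and $N_W$ meet at a point over $\bbS_U^\circ$. By
Proposition~\ref{P:chart}(ii), $V$ and $W$ contain $U$, and either one of them
equals $U$ or $N_{V/U}$ meets $N_{W/U}$. By induction, $V$ and $W$ are comparable.
Conversely, for a chain the first sentence gives
\[
  N_{V_1}\cap\dots\cap N_{V_k}\cong
  B_{V_1}\times\bigl(N_{V_2/V_1}\cap\dots\cap N_{V_k/V_1}\bigr),
\]
and induction gives the stated product, which is not empty.
\end{proof}

Because $L_V$ is defined by limits along half lines, it is automatically
compatible with linear maps.

\begin{thm}\label{T:restriction}
Let $f:X\to Y$ be admissible, $0\neq V\in\cS_X$ and $W=f_\sharp V$. Then
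$\wh{f_V}$ restricts to a map $\pa\wh{f_V}:B_V\to B_W$, and
\[
  \wh f\circ L_V=L_W\circ\bigl(\pa\wh{f_V}\times\wh{f^V}\bigr).
\]
If $f$ is an admissible quotient, then $W=f(V)$, and $\wh f$ restricts to a
b-fibration of $N_V$ onto $N_W$.
\end{thm}

\begin{proof}
Let $\omega$ be generic in $V$, so that $f\omega$ is generic in $W$. Letting
$t\to+\infty$ in $f(t\omega+z)=t\,f\omega+fz$ gives
\begin{equation}\label{E:natural}
  \wh f\bigl(L(\omega,z)\bigr)=L(f\omega,fz).
\end{equation}
Applied to $f_V$, this shows that $\wh{f_V}$ sends $\bbS_V^\circ$, and hence its
closure $B_V$, into $B_W$. Applied to $f$, it is the asserted identity on the
dense set $\bbS_V^\circ\times X/V$.

If $f$ is an admissible quotient, then $f$ and $f_V$ are surjective, so the points
\eqref{E:natural} are dense in $N_W$. Thus $\wh f(N_V)=N_W$ by compactness. The
restriction is a b-fibration, because its exponents form a submatrix of those of
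$\wh f$, and its b-differential is induced by that of $\wh f$ on the quotients
$\bT N_V$ of $\bT\wh X$ and $\bT N_W$ of $\bT\wh Y$.
\end{proof}

\begin{rmk}
By \eqref{E:natural}, $\wh f$ maps the interior of $N_V$ into the interior of
$N_{f_\sharp V}$. Since the exponents are $0$ or $1$, the pullback of a defining
function of $N_W$ is a positive multiple of $\prod_{f_\sharp V=W}\rho_{N_V}$. In
particular Theorem~\ref{T:functor} holds whether $N_V$ is counted as one
hypersurface or is split into its components.
\end{rmk}

\section{An application}\label{S:appl}

Theorem~\ref{T:functor} shows that admissible quotients are the only admissible
maps giving b-fibrations. The limits \eqref{E:ray} show that admissibility itself
cannot be weakened.

\begin{thm}
A linear map $f:X\to Y$ extends to a continuous map $\wh X\to\wh Y$ if and only if
it is admissible.
\end{thm}

\begin{proof}
One direction is Theorem~\ref{T:functor}. Suppose that $f$ extends continuously.
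Let $W\in\cS_Y$ and $K=f^{-1}(W)$, and let $V$ be the smallest element of $\cS_X$
containing $K$. The finitely many proper subspaces $K\cap U$, with
$U\subsetneq V$ in $\cS_X$, do not cover $K$. So some $\omega\in K$ is generic in
$V$.

The quotient map $q:Y\to Y/W$ is admissible, so $qf$ extends continuously to a map
$\wh X\to\wh{Y/W}$. For $v\in V$, the half lines $t\omega$ and $t\omega+v$ have the
same limit in $\wh X$, by \eqref{E:ray}. On these half lines $qf$ takes the
constant values $0$ and $qf(v)$. Hence $qf(v)=0$, that is, $v\in K$. Therefore
$K=V\in\cS_X$.
\end{proof}

\end{document}
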